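\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hpq}{\mathbb{H}^{p,q-1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dpp}{d_{\mathbb{P}}}
\newcommand{\Om}{\boldsymbol{\Omega}_\rho}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\fin}{\hfill$\diamond$}

\begin{document}

\title[Counting at almost every basepoint]{Counting for special-orthogonal Anosov representations at almost every basepoint}
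\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a projective Anosov representation into $\mathrm{PSO}(p,q)$, of entropy $h$. A point $o\in\hpq$ determines a totally geodesic submanifold $S^o$ of the Riemannian symmetric space. Carvajales proved that the number of translates of $S^o$ within distance $t$ of $S^o$ is asymptotic to a multiple of $e^{ht}$, provided that $o^\perp$ misses the limit set. We remove this hypothesis when $h<1$: the asymptotic holds outside a set of Hausdorff codimension at least $1-h$, and this bound is optimal. When $h>1$ the counting function is infinite on a set of positive measure. For irreducible representations and $p,q\geq2$, the asymptotic holds almost everywhere if and only if $h<1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a discrete group of isometries of a metric space and a subset $S$, one can ask how many translates of $S$ come within distance $t$ of $S$. When $S$ is a point this is the orbital counting problem; see Roblin \cite{Rob} for negative curvature and Sambarino \cite{Sam} for Anosov groups. Convex subsets in negative curvature were treated by Oh-Shah \cite{OS} and Parkkonen-Paulin \cite{PP}. In higher rank, Carvajales \cite{Car} solved the problem for certain totally geodesic submanifolds that stay away from the limit set. This paper is about the submanifolds that do not.

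Let $p\geq1$, $q\geq2$ and $d:=p+q$. Let $\langle\cdot,\cdot\rangle$ be the standard form of signature $(p,q)$ on $\rr^d$ and put $G:=\mathrm{PSO}(p,q)$. The Riemannian symmetric space $X_G$ consists of the negative definite $q$-planes, and the pseudo-Riemannian hyperbolic space $\hpq$ consists of the negative lines. For $o\in\hpq$ we choose $\hat o\in o$ with $\langle\hat o,\hat o\rangle=-1$, and we denote by $S^o\subset X_G$ the set of $q$-planes containing $o$. The metric of $X_G$ is normalized as in \cite{Car}.

Throughout, $\Gamma$ is a non elementary word hyperbolic group and $\rho:\Gamma\to G$ is a projective Anosov representation, with limit set $\Lambda\subset\pp(\rr^d)$. Its \emph{entropy} $h\in(0,\infty)$ is the exponential growth rate of conjugacy classes ordered by the logarithm of the spectral radius. Set
\[
N(o,t):=\#\{\gamma\in\Gamma:\ d_{X_G}(S^o,\rho(\gamma) S^o)\leq t\},\qquad
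\Om:=\{o\in\hpq:\ o^\perp\cap\Lambda=\emptyset\}.
\]
Theorem A of \cite{Car} states that for every $o\in\Om$
\begin{equation}\label{eq:goal}
e^{-ht}N(o,t)\ \text{ has a finite positive limit as }t\to\infty.
\end{equation}
The set $\Om$ is never all of $\hpq$, and it can be empty.

\subsection{Main results in $X_G$}

There is a constant $c_\rho>0$ with $\#\{\gamma:\|\rho(\gamma)\|\leq R\}\sim c_\rho R^h$. Let $\mu$ be the associated Patterson-Sullivan probability on $\Lambda$ (Proposition \ref{prop:equi}). Representing points of $\Lambda$ by Euclidean unit vectors, define for $v\in\rr^d\setminus\{0\}$
\[
I(v):=\int_\Lambda|\langle v,x\rangle|^{-h}\,d\mu(x)\in(0,\infty].
\]

\begin{main}\label{A}
Assume $h<1$. For every $o\in\hpq$ outside a set of Hausdorff dimension at most $d-2+h$, the numbers $I(\hat o)$ and $N(o,t)$ are finite and
\[
N(o,t)\sim 2^{-h}c_\rho\, I(\hat o)^2\,e^{ht}.
\]
\end{main}

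Since $\dim\hpq=d-1$, this covers almost every $o$. The bound $d-2+h$ is attained for all $p$, $q$ and $h\in(0,1)$ (Example \ref{ex:rankone}). It is also attained by irreducible representations in higher rank (Example \ref{ex:forms}).

The condition $h<1$ holds for all Hitchin representations into $\mathrm{SO}(n,n+1)$ with $n\geq2$ (Potrie-Sambarino \cite{PS}). It also holds for all maximal representations of closed surface groups into $\mathrm{SO}_0(2,n)$ outside the Fuchsian locus (Collier-Tholozan-Toulisse \cite{CTT}). For a surface group acting on binary quartics, $\Om\subset\mathbb H^{3,1}$ is empty, whereas \eqref{eq:goal} holds outside a set of dimension exactly $7/2$.

The range $h<1$ cannot be enlarged.

\begin{main}\label{B}
\begin{enumerate}
\item Assume $h>1$. Every open subset of $\hpq$ not contained in $\Om$ has a subset of positive measure on which $N(o,0)=\infty$.
\item Assume that $\Lambda$ is a Lipschitz submanifold of dimension $k\geq2$, with $k\geq\min(p,q)$. Then $N(o,0)=\infty$ for almost every $o\notin\Om$.
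\end{enumerate}
\end{main}

Part (2) applies to anti-de Sitter quasi-Fuchsian groups in $\mathrm{PSO}(p,2)$ with $p\geq3$, whose limit sets are Lipschitz $(p-1)$-spheres \cite{BM}.

\begin{main}\label{C}
Assume that $h=1$, that $\rho$ is irreducible and that $p\geq2$. Every open subset of $\hpq$ not contained in $\Om$ has a subset of positive measure on which $e^{-t}N(o,t)\to\infty$.
\end{main}

\begin{maincor}
Let $p,q\geq2$ and let $\rho$ be irreducible. Then \eqref{eq:goal} holds for almost every $o\in\hpq$ if and only if $h<1$.
\end{maincor}

Two questions remain open. We do not treat general reducible representations with $h=1$. For general $\rho$ with $h\geq1$, we also do not decide whether \eqref{eq:goal} can hold on some set of positive measure outside $\Om$.

\subsubsection{Relation with earlier work}

Carvajales studied the analogous problem for $\mathrm{PSL}_d$ in \cite{Car2}, again for basepoints in general position with respect to the whole limit set. Edwards-Lee-Oh \cite{ELO} count orbits of Anosov groups in affine symmetric spaces, ordered by the distance from a fixed \emph{point} to the translated submanifold. Their recent paper \cite{ELO2} counts by Cartan projections, and Delarue-Monclair-Sanders \cite{DMS} count periodic orbits with an error term. We know of no earlier asymptotic for $N(o,t)$ with $o\notin\Om$.

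The number $I(\hat o)$ is the analogue of the skinning size of Oh-Shah. In negative curvature, finiteness of the skinning measures is the hypothesis on the two convex sets under which common perpendiculars are counted \cite{PP}. Here it is necessary (Proposition \ref{prop:point}) but not sufficient. In Example \ref{ex:forms} there is a set of dimension $d-2+h$ on which $I(\hat o)<\infty$ and $N(o,0)=\infty$.

\subsection{Interpretation in $\hpq$}

For $o$ as in Theorem \ref{A}, the points $o$ and $\rho(\gamma)o$ are joined by a space-like segment for all but finitely many $\gamma$. The theorem counts these segments by length. For the points produced in the proof of Theorem \ref{B}, the points $o$ and $\rho(\gamma)o$ are joined by a time-like segment for infinitely many $\gamma$.

\subsection{Outline of the proof}

\subsubsection*{First step}
The function $N(o,t)$ counts the solutions of $|\langle\hat o,\rho(\gamma)\hat o\rangle|\leq T$, where $T=\cosh t$. Whenever $I(\hat o)<\infty$, the solutions of norm at most $T^{1+\varepsilon}$ give the expected main term.

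\subsubsection*{Second step}
Solutions of larger norm are a Diophantine phenomenon, and we bound their average number against a Frostman measure. The quadratic form $v\mapsto\langle v,\rho(\gamma)v\rangle$ can be close to a square, and then its sublevel sets are large. We show that such $\gamma$ are rare enough for the threshold to remain $h=1$.

\subsubsection*{Third step}
For $h>1$ we show that the sublevel sets overlap little. Distant quadrics are transverse, as in Kaufman's proof of Marstrand's projection theorem. Nearby quadrics may be tangent, and for these we use a Kakeya estimate of Zahl \cite{Z}. For $h=1$ we use random matrix products to prove that $\mu$ has Euclidean dimension larger than one.

\subsection{Organization of the paper}

Section \ref{sec:anosov} contains the estimates on Anosov representations. Section \ref{sec:main} carries out the first step. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, and the examples are in Section \ref{sec:ex}. Two appendices adapt known results to our setting.

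\section{Projective Anosov representations}\label{sec:anosov}

In this section we restate the problem in linear terms and collect the geometric estimates used later.

\subsection{Notations and basic facts}

We write $\gamma$ also for a lift of $\rho(\gamma)$ to $\mathrm{SO}(p,q)$. Signs of lifts and of unit vectors will not matter. Norms are Euclidean, and $\dpp(x,y):=\min\|x\pm y\|$ for unit vectors $x,y$. The singular values of $\gamma$ are $\|\gamma\|=\sigma_1(\gamma)\geq\sigma_2(\gamma)\geq\cdots$, and they coincide with those of $\gamma^{-1}$. Let $u_\gamma$ be a unit vector along a longest axis of the image of the unit ball under $\gamma$. Put
\[
\Gamma_R:=\{\gamma:R\leq\|\gamma\|<2R\}.
\]
The constants in $\lesssim$ and $\asymp$ depend on $\rho$, on data fixed beforehand and on the constants in the hypotheses. They do not depend on group elements or on scales.

Define
\[
f_\gamma(v):=\langle v,\gamma v\rangle,\qquad n(v,T):=\#\{\gamma\in\Gamma:|f_\gamma(v)|\leq T\}.
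\]

\begin{lema}\label{lem:dist}
One has $N(o,t)=n(\hat o,\cosh t)$ for all $t\geq0$.
\end{lema}

\begin{proof}
Let $o'\in\hpq$ and $b:=|\langle\hat o,\hat o'\rangle|$. If $b>1$, then $\cosh d_{X_G}(S^o,S^{o'})=b$ by \cite[Proposition 3.8]{Car}. If $b<1$, the plane $o\oplus o'$ is negative definite, so $S^o$ meets $S^{o'}$. If $b=1$, then $\pm\hat o'=\hat o+w$ with $w\in o^\perp$ isotropic. The stabilizer of $o$ preserves $S^o$ and contains elements making $w$ arbitrarily small. Hence the distance is again zero.
\end{proof}

\begin{fact}[\cite{BPS}, {\cite[Section 4]{BCLS}}; see {\cite[Section 5 and Fact A.1]{Car}}]\label{fact}\leavevmode
\begin{enumerate}
\item The compact set $\Lambda$ is infinite and consists of isotropic lines, and $\langle x,y\rangle\neq0$ for $x\neq y$ in $\Lambda$. Finite index subgroups of $\Gamma$ act minimally on $\Lambda$. Elements of infinite order are proximal, with attracting line in $\Lambda$.
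\item As $\gamma\to\infty$, one has $\|\gamma\|\to\infty$ and $\dpp(u_\gamma,\Lambda)\to0$. There is $\kappa\in(0,1]$ with $\sigma_2(\gamma)\lesssim\|\gamma\|^{1-\kappa}$.
\item The group $\Gamma$ acts properly and cocompactly on the space of pairs $\pm(v,w)$ with $[v],[w]\in\Lambda$ and $\langle v,w\rangle=1$.\fin
\end{enumerate}
\end{fact}

A set of pairs in (3) is relatively compact exactly when it is bounded. By (2) and the singular value decomposition,
\begin{equation}\label{eq:svd}
\gamma v=\pm\|\gamma\|\langle v,u_{\gamma^{-1}}\rangle u_\gamma+O(\|\gamma\|^{1-\kappa}\|v\|).
\end{equation}

\subsection{Equidistribution in norm balls}

The next statement goes back to Sambarino \cite{Sam}. To have it with no further hypothesis on $\Gamma$ or $\rho$, we deduce it from \cite{Car}.

\begin{prop}\label{prop:equi}
There are $c_\rho>0$ and a probability $\mu$ on $\Lambda$ such that $\frac{d\gamma_*\mu}{d\mu}(x)=\|\gamma^{-1}x\|^{-h}$ and, weakly on $\pp(\rr^d)^2$,
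\[
R^{-h}\sum_{\|\gamma\|\leq R}\delta_{u_\gamma}\otimes\delta_{u_{\gamma^{-1}}}\longrightarrow c_\rho\,\mu\otimes\mu.
\]
\end{prop}

\begin{proof}
Proposition 7.13 of \cite{Car} says the following. Let $\rho'$ be a special-orthogonal projective Anosov representation of entropy $h'$, and let $o'\in\boldsymbol\Omega_{\rho'}$. Sum the Dirac masses at $(\rho'(\gamma)o',\rho'(\gamma)^{-1}o')$ over all $\gamma$ with $d(S^{o'},\rho'(\gamma)S^{o'})\leq t$. After division by $e^{h't}$, this converges to a positive multiple of $\mu'\otimes\mu'$. Here $\mu'$ is a probability on the limit set with
\[
\frac{d\gamma_*\mu'}{d\mu'}(\xi)=\left|\frac{\langle\rho'(\gamma)^{-1}\xi,\hat o'\rangle}{\langle\xi,\hat o'\rangle}\right|^{-h'}.
\]

Apply this to $\rho':=\rho\otimes\rho$, with the form $\langle\cdot,\cdot\rangle':=-\langle\cdot,\cdot\rangle^{\otimes2}$. This representation is projective Anosov, has entropy $h/2$, and has limit set $\{x\otimes x:x\in\Lambda\}$. For the standard basis $(e_i)$, the vector $e:=\sum e_i\otimes e_i$ satisfies
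\[
\langle e,e\rangle'=-d,\qquad\langle e,v\otimes v\rangle'=-\|v\|^2,\qquad\langle e,\rho'(\gamma)e\rangle'=-\sum_i\sigma_i(\gamma)^2.
\]
So $o':=[e]$ lies in $\boldsymbol\Omega_{\rho'}$, and the distance above equals $2\log\|\gamma\|+\log(2/d)+o(1)$. Finally, the distance from $\rho'(\gamma)o'$ to $[u_\gamma\otimes u_\gamma]$ tends to zero.
\end{proof}

By minimality, $\mu$ has full support in $\Lambda$.

\subsection{Shadows}

For $x,y\in\Lambda$ put $\dd(x,y):=|\langle x,y\rangle|^{1/2}\leq1$, and let $B(x,r)$ be the closed $\dd$-ball. Lemma \ref{lem:shadow} and Corollary \ref{cor:reg} are versions of Sullivan's shadow lemma and its consequences (compare Dey-Kapovich \cite{DK}). We prove them in the form we need.

\begin{dfn}
Let $x\in\Lambda$ and $R\geq1$. An element $\gamma$ is \emph{adapted to $(x,R)$} if $\|\gamma\|\lesssim R$ and $\|\gamma^{-1}x\|\lesssim1/R$. In that case $\|\gamma\|\asymp R$ and $\|\gamma^{-1}x\|\asymp1/R$.
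\end{dfn}

\begin{lema}\label{lem:shadow}
\begin{enumerate}
\item Every pair $(x,R)$ has an adapted element, and has only $O(1)$ of them for each choice of the constants. Every $\gamma$ is adapted to $(x_\gamma,\|\gamma\|)$ for some $x_\gamma\in\Lambda$, which we fix.
\item If $\gamma$ is adapted to $(x,R)$, then $\dpp(x,u_\gamma)\lesssim R^{-\kappa}$ and
\[
\|\gamma^{-1}y\|\asymp R^{-1}+R\,\dd(x,y)^2\qquad(y\in\Lambda).
\]
In particular, $\gamma$ is adapted to $(y,R)$ if and only if $\dd(x,y)\lesssim1/R$.
\item If $\gamma$ is adapted to $(x,R)$ and $\|\alpha\|\lesssim R$, then $\|\alpha^{-1}\gamma\|\asymp R\|\alpha^{-1}x\|$.
\end{enumerate}
\end{lema}

\begin{proof}
If $\dd(x,z)\gtrsim1$, compactness gives $\max(|\langle x,u\rangle|,|\langle z,u\rangle|)\gtrsim1$ for all unit vectors $u$ near $\Lambda$. Hence, by \eqref{eq:svd},
\begin{equation}\label{eq:two}
\dd(x,z)\gtrsim1\quad\Longrightarrow\quad\|\gamma\|\asymp\max(\|\gamma x\|,\|\gamma z\|)\ \text{ for all }\gamma.
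\end{equation}
Given $x$, fix such a point $z$. A prime will denote the unit vector in the direction of the image under $\gamma^{-1}$.

(1) By \eqref{eq:two}, $\gamma$ is adapted to $(x,R)$ if and only if $\gamma^{-1}$ sends $(Rx,z/(R\langle x,z\rangle))$ to a bounded pair. The first claim now follows from Fact \ref{fact}(3). For the second, choose $y\in\Lambda$ with $\|\gamma y\|\asymp\|\gamma\|$ and put $x_\gamma:=\gamma y/\|\gamma y\|$.

(2) We have $\|\gamma x'\|\asymp\|\gamma\|$, so \eqref{eq:svd} gives the first claim. The lower bound for $\|\gamma^{-1}y\|$ follows from $\|\gamma^{-1}y\|\geq1/\|\gamma\|$ and from
\begin{equation}\label{eq:conf}
\dd(x,y)^2=\|\gamma^{-1}x\|\,\|\gamma^{-1}y\|\,\dd(x',y')^2.
\end{equation}
If $\dpp(x',y')$ is below a small constant, then $\|\gamma y'\|\gtrsim R$, that is, $\|\gamma^{-1}y\|\lesssim1/R$. Otherwise $\dd(x',y')\gtrsim1$, and \eqref{eq:conf} gives the upper bound.

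(3) By (2) and \eqref{eq:conf}, $\|\gamma^{-1}z\|\asymp R$ and $\dd(x',z')\gtrsim1$. Thus $\|\alpha^{-1}\gamma z'\|\lesssim1$, while $\|\alpha^{-1}\gamma x'\|\asymp R\|\alpha^{-1}x\|\gtrsim1$. Apply \eqref{eq:two}.
\end{proof}

\begin{cor}\label{cor:reg}
There is $K\geq1$ with $\dd(x,z)\leq K\max(\dd(x,y),\dd(y,z))$. Moreover $\dd\leq\dpp\lesssim\dd^\kappa$ on $\Lambda$, and $\mu(B(x,r))\asymp r^h$ for $0<r\leq1$.
\end{cor}

\begin{proof}
Let $x,z\in B(y,r)$ and let $\gamma$ be adapted to $(y,1/r)$. Then $\|\gamma^{-1}x\|,\|\gamma^{-1}z\|\lesssim r$, so $\dd(x,z)\lesssim r$. Both $x$ and $y$ are within $O(r^\kappa)$ of $u_\gamma$, so $\dpp\lesssim\dd^\kappa$. The identity $2|\langle x,y\rangle|=|\langle x\pm y,x\pm y\rangle|$ gives $\dd\leq\dpp$.

Since $\int\|\gamma^{-1}x\|^{-h}d\mu(x)=1$, we get $\mu(B(y,r))\lesssim r^h$. Conversely, there is a $\dpp$-ball $Y\subset\Lambda$ of fixed radius around $[\gamma^{-1}y]$ on which $\|\gamma x\|\asymp1/r$. Then $\gamma Y\subset B(y,Cr)$ and $\mu(\gamma Y)=\int_Y\|\gamma x\|^{-h}d\mu(x)\gtrsim r^h$.
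\end{proof}

Consequently, for $r'\leq r\leq1$, a maximal $r'$-separated subset of $B(x,r)$ has $\asymp(r/r')^h$ points.

\begin{lema}\label{lem:box}
For $\gamma\in\Gamma_R$ let $Q_\gamma:=B(x_\gamma,R^{-1/2})\times B(x_{\gamma^{-1}},R^{-1/2})$. For every Borel set $Z\subset\Lambda^2$,
\[
\#\{\gamma\in\Gamma_R:Q_\gamma\subset Z\}\lesssim R^h(\mu\otimes\mu)(Z).
\]
\end{lema}

\begin{proof}
Each $Q_\gamma$ has measure $\asymp R^{-h}$, so it suffices to bound the number of them containing a given $(x,y)$. Fix $\alpha$ adapted to $(x,\sqrt R)$. If $(x,y)\in Q_\gamma$, then $\alpha$ is adapted to $(x_\gamma,\sqrt R)$. By Lemma \ref{lem:shadow}(3), $\beta:=\gamma^{-1}\alpha$ has norm $\asymp\sqrt R$. Also
\[
\|\beta^{-1}x_{\gamma^{-1}}\|\leq\|\alpha^{-1}\|\,\|\gamma x_{\gamma^{-1}}\|\lesssim R^{-1/2}.
\]
Hence $\beta$ is adapted to $(x_{\gamma^{-1}},\sqrt R)$, and so to $(y,\sqrt R)$. This leaves $O(1)$ choices for $\beta$.
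\end{proof}

\begin{lema}\label{lem:rad}
If $\|\gamma\|\,\dd(x_\gamma,x_{\gamma^{-1}})^2$ exceeds a suitable constant, then the spectral radius of $\gamma$ is $\gtrsim\|\gamma\|\,\dd(x_\gamma,x_{\gamma^{-1}})^2$.
\end{lema}

\begin{proof}
Write $R:=\|\gamma\|$, $x:=x_\gamma$, $y:=x_{\gamma^{-1}}$ and $\delta:=\dd(x,y)$. Let $Z:=\{z\in\Lambda:\dd(z,y)\geq\delta/K\}$, which contains $x$. For $z\in Z$, Lemma \ref{lem:shadow}(2) gives $\|\gamma z\|\geq cR\delta^2$. Therefore
\[
\dd([\gamma z],x)^2=\frac{|\langle z,\gamma^{-1}x\rangle|}{\|\gamma z\|}\lesssim\frac1{R^2\delta^2}.
\]
If $R\delta^2$ is large, then $\dd([\gamma z],x)<\delta/K$, and so $[\gamma z]\in Z$ by Corollary \ref{cor:reg}. Iterating, $\|\gamma^kx\|\geq(cR\delta^2)^k$ for all $k\geq1$.
\end{proof}

\section{The main term}\label{sec:main}

The result of this section holds for every value of $h$ and every basepoint.

\begin{prop}\label{prop:point}
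For every $v\neq0$ one has $\liminf_{T\to\infty}T^{-h}n(v,T)\geq c_\rho I(v)^2$. If $I(v)<\infty$, then
\[
\#\{\gamma:\ |f_\gamma(v)|\leq T,\ \|\gamma\|\leq T^{1+\kappa/2}\}\sim c_\rho I(v)^2T^h.
\]
\end{prop}

\begin{proof}
Let $F(x,y):=|\langle v,x\rangle\langle v,y\rangle|$. By \eqref{eq:svd},
\begin{equation}\label{eq:F}
|f_\gamma(v)|=\|\gamma\|F(u_\gamma,u_{\gamma^{-1}})+O(\|\gamma\|^{1-\kappa}).
\end{equation}
Fix $L\geq1$ and give mass $T^{-h}$ to each triple $(\|\gamma\|/T,u_\gamma,u_{\gamma^{-1}})$ with $\|\gamma\|\leq LT$. By Proposition \ref{prop:equi}, these measures converge to $c_\rho\,d(s^h)\otimes\mu\otimes\mu$ on $[0,L]\times\pp(\rr^d)^2$. The set $\{sF(x,y)=1\}$ is null for the limit. Hence
\[
T^{-h}\#\{\gamma:|f_\gamma(v)|\leq T,\ \|\gamma\|\leq LT\}\longrightarrow c_\rho\iint\min(L,1/F)^h\,d\mu\,d\mu.
\]
As $L\to\infty$ the right side increases to $c_\rho I(v)^2$. This gives both lower bounds.

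Now let $R=2^jLT\leq T^{1+\kappa/2}$ with $j\geq0$, so that $R^{-\kappa/2}\leq T/R$. For $\gamma\in\Gamma_R$, the set $Q_\gamma$ lies within Euclidean distance $O(R^{-\kappa/2})$ of $(u_\gamma,u_{\gamma^{-1}})$. If $|f_\gamma(v)|\leq T$, then \eqref{eq:F} gives $F\leq CT/R$ on $Q_\gamma$. By Lemma \ref{lem:box}, the number of solutions with $LT\leq\|\gamma\|\leq T^{1+\kappa/2}$ is
\[
\lesssim T^h\sum_{j\geq0}(2^jL)^h\,(\mu\otimes\mu)\Big\{F\leq\frac C{2^jL}\Big\}\lesssim T^h\iint_{F\leq C/L}F^{-h}\,d\mu\,d\mu.
\]
If $I(v)<\infty$, the last integral tends to zero as $L\to\infty$.
\end{proof}

\begin{rem}
For $o\in\Om$, \eqref{eq:F} gives $|f_\gamma(\hat o)|\asymp\|\gamma\|$ for all large $\gamma$. So the limit in \eqref{eq:goal} equals $2^{-h}c_\rho I(\hat o)^2$ there too, for any $h$.\fin
\end{rem}

\section{Entropy smaller than one}\label{sec:A}

In this section we bound the number of solutions left out by Proposition \ref{prop:point} and prove Theorem \ref{A}. For a quadratic form $f$ on $\rr^d$, let $a_1(f)\geq a_2(f)\geq\cdots$ be the moduli of the eigenvalues of its symmetric matrix.

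\subsection{The quadratic forms $f_\gamma$}

\begin{lema}\label{lem:deg}
For $R$ large and $\gamma\in\Gamma_R$ one has $a_1(f_\gamma)\asymp R$. For every $S\geq1$,
\[
\#\{\gamma\in\Gamma_R:a_2(f_\gamma)\leq S\}\lesssim(RS)^{h/2}.
\]
\end{lema}

\begin{proof}
Fix three points of $\Lambda$. For large $\gamma$, each of $u_\gamma$ and $u_{\gamma^{-1}}$ is nearly $\langle\cdot,\cdot\rangle$-orthogonal to at most one of them. At a remaining point, $|f_\gamma|\asymp R$ by \eqref{eq:svd}. This proves the first claim.

The numbers $a_i(f_\gamma)$ are the singular values of $\frac12(\gamma+\gamma^{-1})$. Suppose $\gamma$ has spectral radius $\lambda>1$. Then $\gamma+\gamma^{-1}$ acts as the scalar $\pm(\lambda+\lambda^{-1})$ on the plane spanned by the attracting lines of $\gamma$ and $\gamma^{-1}$. So $a_2(f_\gamma)\geq\lambda/2$.

By Lemma \ref{lem:rad}, the inequality $a_2(f_\gamma)\leq S$ therefore forces $\dd(x_\gamma,x_{\gamma^{-1}})\lesssim\sqrt{S/R}$. Then $Q_\gamma\subset\{(x,y):\dd(x,y)\leq C\sqrt{S/R}\}$, a set of measure $\lesssim(S/R)^{h/2}$. Apply Lemma \ref{lem:box}.
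\end{proof}

\begin{lema}\label{lem:sub}
Let $0<s<1$, and let $m$ be a compactly supported measure on $\rr^d$ giving mass at most $r^{d-1+s}$ to each ball of radius $r$. Let $f$ be a quadratic form, $0<T\leq a_1(f)$ and $S:=\max(T,a_2(f))$. Then
\[
m\{|f|\leq T\}\lesssim\Big(\frac T{\sqrt{a_1(f)S}}\Big)^s\log\frac{2S}T,
\]
with a constant independent of $f$ and $T$.
\end{lema}

\begin{proof}
In orthonormal coordinates, $f=\sum\pm a_iv_i^2$. Put $r:=T/\sqrt{a_1S}\leq1$ and $E:=\{|f|\leq T\}\cap\operatorname{supp}m$. On $E$ we have $a_1v_1^2\lesssim S$, so $\|\nabla f\|\lesssim\sqrt{a_1S}$. Since $a_1r^2\leq T$, it follows that $|f|\leq CT$ on the $r$-neighbourhood $E_r$ of $E$. Covering $E$ by balls of radius $r$ gives $m(E)\lesssim r^{s-1}\Leb(E_r)$. It remains to show that $\Leb(E_r)\lesssim r\log(2S/T)$.

Fix $v_3,\dots,v_d$ and put $X:=v_1\sqrt{a_1/T}$. The condition $|f|\leq CT$ reads $|X^2-b|\leq C$, where $b$ depends on $v_2$. It defines a set of values of $X$ of length $\lesssim(1+|b|)^{-1/2}$. This suffices if $S=T$.

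If $S=a_2>T$, put $Y:=v_2\sqrt{a_2/T}$, so that $|Y|\lesssim\sqrt{S/T}$. For some number $c$ independent of $Y$,
\[
|b|=|Y^2-c|\geq\big(|Y|-\sqrt{\max(c,0)}\big)^2.
\]
Integrating in $Y$, the area in the $(X,Y)$-plane is $\lesssim\log(2S/T)$. Finally $dv_1\,dv_2=r\,dX\,dY$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $E$ be the set of $v\neq0$ for which $I(v)=\infty$ or the asymptotic $n(v,T)\sim c_\rho I(v)^2T^h$ fails. It is Borel and invariant under scaling. By Lemma \ref{lem:dist}, it suffices to prove $\dim E\leq d-1+h$.

Suppose not. By Frostman's lemma \cite[Theorem 8.8]{Mat}, $E$ carries a non-zero measure $m$ as in Lemma \ref{lem:sub}, with $h<s<1$. Covering a slab by balls gives $m\{v:|\langle v,x\rangle|\leq r\}\lesssim r^s$, uniformly in $x\in\Lambda$. Hence $\int I\,dm<\infty$.

Let $T\geq1$ and let $R/T$ be large. Group the elements of $\Gamma_R$ according to the integer $j\geq0$ with $2^jT\leq\max(T,a_2(f_\gamma))<2^{j+1}T$. Lemmas \ref{lem:deg} and \ref{lem:sub} give
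\[
\sum_{\gamma\in\Gamma_R}m\{|f_\gamma|\leq T\}\lesssim\sum_{j\geq0}(2^jRT)^{h/2}\Big(\frac T{2^jR}\Big)^{s/2}(1+j)\lesssim T^h\Big(\frac TR\Big)^{(s-h)/2}.
\]
Let $Z_k(v)$ be the number of $\gamma$ with $|f_\gamma(v)|\leq2^{k+1}$ and $\|\gamma\|\geq2^{k(1+\kappa/2)}$. Summing over dyadic $R$, we obtain for large $k$
\[
\int2^{-kh}Z_k\,dm\lesssim2^{-k\kappa(s-h)/4}.
\]
This is summable in $k$, so $Z_k(v)=o(2^{kh})$ for $m$-almost every $v$. For $2^k\leq T<2^{k+1}$, the solutions left out by Proposition \ref{prop:point} number at most $Z_k(v)$. Thus $m$-almost every $v$ lies outside $E$, a contradiction.\qed

\section{Entropy larger than one}\label{sec:B}

In this section we prove Theorem \ref{B}. We first describe the quadrics $\{f_\gamma=0\}$ as graphs. This description is valid for any $h$.

\subsection{The quadrics as graphs}\label{ss:graphs}

Fix $x_0\neq y_0$ in $\Lambda$, with signs such that $\langle x_0,y_0\rangle>0$. Identify $(z,\tau)\in x_0^\perp\times\rr$ with $z+\tau y_0\in\rr^d$. If $\langle x,y_0\rangle\neq0$, the hyperplane $x^\perp$ is the graph of
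\[
\ell_x(z):=-\langle z,x\rangle/\langle y_0,x\rangle.
\]
The map $x\mapsto\ell_x$ is an affine chart of $\pp(\rr^d)$, so it is bi-Lipschitz on compact subsets of its domain. Let $D$ be a compact convex subset of $\{z\in x_0^\perp:\langle z,y_0\rangle>0\}$ with $x_0$ in its interior.

\begin{lema}\label{lem:graph}
There is a neighbourhood $U_0$ of $x_0$ in $\Lambda$ with the following property. For $x\in U_0$ and $R$ large, there are an element $\gamma=\gamma(x,R)$ adapted to $(x,R)$ and a function $\phi_{x,R}:D\to[-\frac12,\frac12]$ such that:
\begin{enumerate}
\item $|f_\gamma(z,\tau)|\lesssim R\,|\tau-\phi_{x,R}(z)|$ on $D\times[-1,1]$;
\item $\|\phi_{x,R}-\ell_x\|_{C^2(D)}\lesssim R^{-\kappa}$;
\item $\|\phi_{x,R}-\phi_{x',R}\|_{C^1(D)}\gtrsim\dd(x,x')$ whenever $R\,\dd(x,x')$ is large.
\end{enumerate}
All the $\phi_{x,R}$ belong to one real-analytic family with compact parameter set.
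\end{lema}

\begin{proof}
The form $f_0:=\langle\cdot,x_0\rangle\langle\cdot,y_0\rangle$ equals $\tau\langle x_0,y_0\rangle\langle z,y_0\rangle$. Let $\mathcal K$ be a small closed ball around $f_0$ in the space of quadratic forms. For $f\in\mathcal K$ we have $\partial_\tau f\asymp1$ on $D\times[-1,1]$. The zero set of $f$ there is the graph of a function $\phi_f$ with $|\phi_f|\leq\frac12$, and $\phi_f(z)$ is analytic in $(f,z)$ near $\mathcal K\times D$. If $f=\langle\cdot,x\rangle\langle\cdot,y\rangle$ with $(x,y)$ near $(x_0,y_0)$, then $\phi_f=\ell_x$.

Fix a small neighbourhood of $y_0$. By minimality, there is a finite subset of $\Gamma$ such that each point of $\Lambda$ is sent into that neighbourhood by one of its elements. Let $\alpha$ be adapted to $(x,R)$, choose such an element $g$ for the point $x_{\alpha^{-1}}$, and put $\gamma:=\alpha g^{-1}$. Then $\gamma$ is adapted to $(x,R)$ and $\gamma^{-1}$ is adapted to $([gx_{\alpha^{-1}}],R)$. So $u_{\gamma^{-1}}$ is near $y_0$. For $U_0$ small and $R$ large, \eqref{eq:svd} gives
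\[
f:=\pm f_\gamma/\|\gamma\|=\langle\cdot,x\rangle\langle\cdot,u_{\gamma^{-1}}\rangle+O(R^{-\kappa})\in\mathcal K.
\]
Put $\phi_{x,R}:=\phi_f$. Claims (1) and (2) follow.

By Lemma \ref{lem:rad}, the spectral radius $\lambda$ of $\gamma$ is $\asymp R$. Hence $\gamma$ is adapted to $(a,R)$, where $a$ is its attracting fixed point, and $\dd(a,x)\lesssim1/R$. We have
\[
f_\gamma(a)=0,\qquad df_\gamma(a)=\pm(\lambda+\lambda^{-1})\langle\cdot,a\rangle.
\]
The vector $a=(z_a,\tau_a)$ is close to $x_0$, so $z_a\in D$. The last display then shows that $d\phi_{x,R}(z_a)=\ell_a$ exactly. Let $a'$ correspond to $x'$. By (2) the second derivatives of $\phi_{x',R}$ are $O(R^{-\kappa})$, so
\[
d\phi_{x,R}(z_a)-d\phi_{x',R}(z_a)=\ell_a-\ell_{a'}+O(R^{-\kappa}\|a-a'\|).
\]
This has norm $\gtrsim\|a-a'\|\geq\dd(a,a')$. If $R\,\dd(x,x')$ is large, then $\dd(a,a')\gtrsim\dd(x,x')$.
\end{proof}

\subsection{Infinitely many solutions}

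For a finite measure $\nu$ on $\Lambda$, define a measure on $\rr^d$ by $\check\nu:=\int\Leb_{x^\perp}\,d\nu(x)$. Let
\[
W:=\{v:\ n(v,T)=\infty\text{ for every }T>0\}.
\]
The set $W$ is Borel and invariant under scaling, and $N(o,0)=\infty$ if $\hat o\in W$.

\begin{prop}\label{prop:div}
Let $\nu\neq0$ satisfy $\nu(B(x,r))\lesssim r^s$ for some $s>1$. Then $\check\nu$ is absolutely continuous and gives full measure to $W$.
\end{prop}

\begin{proof}
Since $\Lambda$ is covered by $O(r^{-h})$ balls of radius $r$, we have $h\geq s>1$.

Keep the notation of Lemma \ref{lem:graph}. Let $D'$ be a closed ball in the interior of $D$, and let $U$ be an open neighbourhood of $x_0$ whose closure lies in the interior of $U_0$. Let $\omega$ be the image of $\Leb|_{D'}\otimes\nu|_U$ under $(z,x)\mapsto(z,\ell_x(z))$. It suffices to prove both claims for $\omega$. Indeed, up to the sign of $v$, countably many such charts cover the pairs $(v,x)$ with $v\in x^\perp$ and $v\notin\Lambda^\perp$. The subspace $\Lambda^\perp$ is null in each $x^\perp$.

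\smallskip
\emph{Construction.} Fix $T>0$. By Lemma \ref{lem:graph}(1) we can choose $\eta\asymp1/R$ so that $|f_{\gamma(x,R)}|\leq T$ on
\[
H_x:=\{(z,\tau):z\in D',\ |\tau-\phi_{x,R}(z)|\leq\eta\}.
\]
Put $r:=R^{-\kappa/2}$ and $r':=r(rR)^{-1/h}$. Then $r'/r\to0$, and $r'R\to\infty$ because $h>1$.

Let $\{x_i\}$ be a maximal $r$-separated subset of $U$ for $\dd$. Partition $U$ into Borel sets $U_i\subset B(x_i,r)$, and put $w_i:=\nu(U_i)\lesssim r^s$. Let $X_i$ be a maximal $r'$-separated subset of $B(x_i,r/(2K^2))$. Then $\#X_i\asymp rR$. Define
\[
g_i:=\frac{w_i}{2\eta\,\#X_i}\sum_{x\in X_i}\mathbf 1_{H_x},\qquad g^R:=\sum_ig_i.
\]
We have $\int g_i=w_i\Leb(D')$. By Lemma \ref{lem:graph}(2), $g^R\,dv\to\omega$ weakly as $R\to\infty$.

\smallskip
\emph{Nearby quadrics.} A $\dd$-ball of radius $b\geq\eta$ contains
\[
\lesssim1+(\min(b,r)/r')^h\lesssim bR
\]
points of $X_i$. By Lemma \ref{lem:graph}(3), Proposition \ref{prop:kakeya} applies to the functions $\phi_{x,R}$ with $x\in X_i$. It gives an exponent $P\in(1,2]$ such that, for $\varepsilon$ small,
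\[
\int g_i^P\lesssim(w_i/r)^P\,rR^\varepsilon\lesssim w_i\,r^{(s-1)(P-1)}R^\varepsilon\lesssim w_i.
\]

\smallskip
\emph{Distant quadrics.} Let $x\in X_i$ and $x'\in X_j$ with $i\neq j$. Then
\[
\|\ell_x-\ell_{x'}\|\gtrsim\dd(x,x')\gtrsim\dd(x_i,x_j)\geq r,
\]
which is much larger than $R^{-\kappa}$. By Lemma \ref{lem:graph}(2), the derivative of $\phi_{x,R}-\phi_{x',R}$ in one fixed direction is $\gtrsim\dd(x_i,x_j)$ throughout $D'$. Thus $\Leb(H_x\cap H_{x'})\lesssim\eta^2/\dd(x_i,x_j)$, and
\[
\sum_{i\neq j}\int g_ig_j\lesssim\sum_{i\neq j}\frac{w_iw_j}{\dd(x_i,x_j)}\lesssim\sum_{k\geq0}2^{k(1-s)}\lesssim1.
\]

\smallskip
\emph{Conclusion.} For $a,b\geq0$ one has $(a+b)^{P-1}\leq a^{P-1}+1+b$. Hence
\[
(g^R)^P\leq\sum_ig_i^P+\sum_ig_i+\sum_{i\neq j}g_ig_j,
\]
and $g^R$ is bounded in $L^P$. So $\omega$ has a density in $L^P$, and $g^R$ converges to it weakly in $L^P$.

Let $E_L$ be the set of $v$ with $|f_\gamma(v)|>T$ whenever $\|\gamma\|\geq L$. For $R$ large, $g^R$ vanishes on $E_L$. Hence $\omega(E_L)=0$. The union of the sets $E_L$ is $\{v:n(v,T)<\infty\}$, and $T>0$ was arbitrary.
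\end{proof}

\subsection{Proof of Theorem \ref{B}}

(1) By Corollary \ref{cor:reg}, Proposition \ref{prop:div} applies to $\nu=\mu$. Let $O\subset\hpq$ be open and not contained in $\Om$. The cone over $O$ meets $x^\perp$ for a non empty open set of $x\in\Lambda$, so it has positive $\check\mu$-measure. It therefore meets $W$ in a set of positive Lebesgue measure.

(2) Let $\nu$ be the $k$-dimensional Euclidean Hausdorff measure on $\Lambda$, and let $l:=\min(p,q)$. Let $\gamma$ be adapted to $(x,R)$. By Lemma \ref{lem:shadow}(2), $B(x,1/R)$ lies in the intersection of the unit sphere with an ellipsoid of semi-axes $C\sigma_i(\gamma)/R$. Since $\sigma_i(\gamma)\leq1$ for $i>l$, this intersection is covered by
\[
\lesssim\sigma_2(\gamma)\cdots\sigma_l(\gamma)\lesssim R^{(1-\kappa)(l-1)}
\]
Euclidean balls of radius $1/R$. So Proposition \ref{prop:div} applies with $s=k-(1-\kappa)(l-1)>1$.

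Let $U\subset\Lambda$ be open and bi-Lipschitz to a ball of $\rr^k$, with $x_0\in U$ and $y_0\notin\overline U$. For almost every $z\in x_0^\perp$, the set $Z:=\{x\in U:(z,\ell_x(z))\notin W\}$ is null. For almost every pair of endpoints in the ball, the segment joining them meets $Z$ in length zero. The Lipschitz function $x\mapsto\ell_x(z)$ maps such a segment onto an interval, and almost every $\tau$ in that interval satisfies $(z,\tau)\in W$. Countably many of these intervals cover the interior of $\{\ell_x(z):x\in U\}$. By Fubini's theorem, almost every vector of $\bigcup_{x\in U}x^\perp$ lies in $W$. Finitely many such sets $U$ cover $\Lambda$.\qed

\section{Entropy equal to one}\label{sec:C}

In this section we prove Theorem \ref{C}, so we assume that $h=1$, that $\rho$ is irreducible and that $p,q\geq2$.

\subsection{Lyapunov exponents}

The representation is strongly irreducible. Indeed, a finite index normal subgroup acts completely reducibly. The summand containing the attracting line of a proximal element contains $\Lambda$, and $\Lambda$ spans $\rr^d$. As $\rho$ is also proximal, the Lie algebra $\mathfrak h$ of its Zariski closure is semisimple.

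By Proposition \ref{prop:stat}, $\mu$ is stationary for a fully supported probability on $\Gamma$ with an exponential moment. Let $g_n=\gamma_1\cdots\gamma_n$ be the corresponding random walk. We use three classical results on strongly irreducible proximal random products.

\begin{fact}[Furstenberg, Guivarc'h, Guivarc'h-Raugi, Goldsheid-Margulis; see {\cite[Chapters 4, 10 and 14]{BQ}}]\label{fact:rw}\leavevmode
\begin{enumerate}
\item There is a random point $x$ of law $\mu$ such that $x=[g_nx_n]$ for every $n$, where $x_n$ has law $\mu$ and is independent of $g_n$.
\item There is $c>0$ with $\mu\{x:|x\cdot w|\leq b\}\lesssim b^c$ for all unit vectors $w$ and all $b>0$.
\item Almost surely $\frac1n\log\sigma_i(g_n)\to\lambda_i$. The $\lambda_i$ are the eigenvalues of an element $X$ of an open Weyl chamber of $\mathfrak h$.\fin
\end{enumerate}
\end{fact}

In (3), if the Zariski closure is disconnected, one uses the walk induced on its identity component.

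\begin{lema}
One has $\lambda_2>0$.
\end{lema}

\begin{proof}
Otherwise $X$ has eigenvalues $\lambda_1,0,\dots,0,-\lambda_1$. It then defines gradings
\[
\rr^d=\rr v_+\oplus V_0\oplus\rr v_-,\qquad\mathfrak{so}(p,q)=\mathfrak g_+\oplus\mathfrak g_0\oplus\mathfrak g_-,
\]
and $Y\mapsto Yv_\pm$ is an isomorphism $\mathfrak g_\mp\to V_0$. The subalgebra $\mathfrak h$ is graded, and $\mathfrak g_0\oplus\mathfrak g_\pm$ preserves $\rr v_\pm$. Irreducibility and the Poincar\'e-Birkhoff-Witt theorem give $(\mathfrak h\cap\mathfrak g_\mp)v_\pm=V_0$. So $\mathfrak h$ contains $\mathfrak g_+$ and $\mathfrak g_-$, which generate $\mathfrak{so}(p,q)$.

The centralizer of $X$ contains $\mathfrak{so}(p-1,q-1)$. As $X$ lies in an open Weyl chamber, this forces $p=q=2$. A finite index subgroup of $\Gamma$ then acts through two convex cocompact Fuchsian representations, which are not conjugate in $\mathrm{PGL}_2(\rr)$. Up to a bounded error, $\log\|\gamma\|$ is the mean of the two hyperbolic displacements. By H\"older's inequality, $h$ is at most the harmonic mean of the two critical exponents. Since $h=1$, both groups are cocompact. But then $h<1$ by the rigidity theorem of Bishop-Steger \cite{BS}, a contradiction.
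\end{proof}

\begin{lema}\label{lem:dim}
There is $s>1$ such that, for $\mu$-almost every $x$, one has $\mu\{y:\dpp(x,y)\leq r\}\leq r^s$ for all small $r$.
\end{lema}

\begin{proof}
Let $x$ be as in Fact \ref{fact:rw}(1). Put $r_n:=e^{-n\lambda_1}$ and $B_n:=\{y\in\Lambda:\dpp(x,y)\leq r_n\}$. We have $\|g_nx_n\|\geq\|g_n\||\langle x_n,u_{g_n^{-1}}\rangle|$. By Fact \ref{fact:rw} and the Borel-Cantelli lemma, almost surely $\|g_n^{-1}x\|=r_ne^{o(n)}$.

Lemma \ref{lem:shadow}(2) now gives $\dd(x,x_{g_n})\leq r_ne^{o(n)}$. By Corollary \ref{cor:reg}, the same bound holds with $x$ replaced by any $y\in B_n$. Hence $\|g_n^{-1}y\|=r_ne^{o(n)}$ uniformly on $B_n$.

Take a unit vector $w$ with $w\cdot x=0$ in the span of two longest axes of the image of the unit ball under $g_n$. Then $\|g_n^{\mathsf T}w\|\geq\sigma_2(g_n)$, and for $y\in B_n$
\[
|g_n^{-1}y\cdot g_n^{\mathsf T}w|=|y\cdot w|\leq r_n.
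\]
So the subset $g_n^{-1}B_n$ of $\Lambda$ lies within $e^{-n\lambda_2+o(n)}$ of a hyperplane. By Fact \ref{fact:rw}(2),
\[
\mu(B_n)=\int_{g_n^{-1}B_n}\|g_ny\|^{-1}d\mu(y)\leq r_n\,e^{-cn\lambda_2+o(n)}.
\]
Any $s$ with $1<s<1+c\lambda_2/\lambda_1$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Use the coordinates of Subsection \ref{ss:graphs}. By Lemma \ref{lem:dim}, $\mu$ is exhausted by restrictions $\nu$ to compact subsets of $\Lambda\setminus\{y_0\}$ which satisfy
\[
\iint\|\ell_x-\ell_{x'}\|^{-1}d\nu(x)\,d\nu(x')<\infty.
\]
By the Marstrand-Kaufman projection theorem \cite[Theorem 9.7]{Mat}, the image $\nu_z$ of $\nu$ under $x\mapsto\ell_x(z)$ is absolutely continuous for almost every $z$. At a Lebesgue point $\tau$ where its density is positive,
\[
I(z+\tau y_0)\geq\int\frac{d\nu_z(\tau')}{|\tau-\tau'|}=\infty.
\]
Thus $\check\mu$ is absolutely continuous, and $I=\infty$ holds $\check\mu$-almost everywhere. The cone over an open set not contained in $\Om$ has positive $\check\mu$-measure. Proposition \ref{prop:point} finishes the proof.\qed

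\section{Sharpness of Theorem \ref{A}}\label{sec:ex}

We give two families of representations for which the exceptional set has dimension exactly $d-2+h$.

\begin{ex}\label{ex:rankone}
Suppose that $\sigma_2$ is bounded on $\Gamma$, as happens when $p=1$. Then we may take $\kappa=1$. If $v\in x^\perp$ with $x\in\Lambda$, and $\gamma$ is adapted to $(x,R)$, then $|\langle v,u_\gamma\rangle|\lesssim1/R$. So $f_\gamma(v)$ is bounded by \eqref{eq:F}. Hence, for every $o\notin\Om$, one has $N(o,t)=\infty$ for large $t$.

For any $h\in(0,1)$, take a Schottky group in $\mathrm{SO}(1,2)\subset\mathrm{SO}(p,q)$ whose limit set has dimension $h$. Its entropy is $h$. The complement of $\Om$ contains a diffeomorphic copy of the product of an open piece of $\Lambda$ with a $(d-2)$-ball. This product has dimension $d-2+h$.\fin
\end{ex}

\begin{ex}\label{ex:forms}
Let a cocompact lattice of $\mathrm{PSL}_2(\rr)$ act on binary forms of degree $2l$, with $l\geq2$. Then $d=2l+1$ and $h=1/l$, and we may take $\kappa=1/l$. The limit set is the curve of $2l$-th powers of linear forms, and $\langle v,x\rangle$ is proportional to the value of $v$ at the root of $x$. Since $\dd\asymp\dpp^{\,l}$, Corollary \ref{cor:reg} shows that $\mu$ is comparable to arc length. So $I(v)<\infty$ outside the discriminant hypersurface.

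In the notation of Lemma \ref{lem:graph}, choose $D$ to contain a small ball of negative vectors, and let $z$ range over this ball. Take $U_0$ to be a small arc. The function $x\mapsto\ell_x(z)$ is not constant on $U_0$, so its range contains an interval $J$. For $R=2^k$, consider the finitely many intervals of radius $1/(kR)$ centred at the points $\phi_{x,R}(z)$. If $\tau$ lies in infinitely many of these intervals, then $(z,\tau)\in W$ by Lemma \ref{lem:graph}(1).

Fix $0<s<1/l$. By Lemma \ref{lem:graph}(2), the concentric intervals of radius $(kR)^{-s}$ cover $J$ for each large $k$. The mass transference principle of Beresnevich-Velani \cite{BV} states that, in this situation, the upper limit of the original intervals meets $J$ in dimension at least $s$. Integrating over $z$ \cite[Theorem 7.7]{Mat}, the negative vectors of $W$ form a set of dimension at least $d-1+h$. Together with Theorem \ref{A}, this gives
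\[
\dim\{o\in\hpq:\ I(\hat o)<\infty\text{ and }N(o,0)=\infty\}=d-2+h.
\]

For $l=2$, give the quartic $a_0X^4+4a_1X^3Y+6a_2X^2Y^2+4a_3XY^3+a_4Y^4$ the norm $a_0a_4-4a_1a_3+3a_2^2$, of signature $(3,2)$. A quartic with no real root is a product of two definite quadratic forms. Diagonalizing them simultaneously gives $a_1=a_3=0$ and $a_0a_4>0$, so its norm is positive. Hence $\Om=\emptyset$ in $\mathbb H^{3,1}$.\fin
\end{ex}

\appendix

\section{A Kakeya estimate for analytic families}

Here we extend the following theorem from curves to analytic families of hypersurfaces.

\begin{teo}[Zahl {\cite[Theorem 1.11]{Z}}]\label{teo:Z}
Let $k\geq1$ and let $\mathcal F\subset C^\infty([0,1])$ be bounded in every $C^j$ norm. Assume that
\[
\inf_\theta\sum_{i\leq k}|f^{(i)}(\theta)-g^{(i)}(\theta)|\gtrsim\|f-g\|_{C^k}\qquad(f,g\in\mathcal F).
\]
Let $\varepsilon>0$ and let $\delta>0$ be small enough. If $F\subset\mathcal F$ has at most $b/\delta$ elements in each $C^k$-ball of radius $b\geq\delta$, then
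\[
\Big\|\sum_{f\in F}\mathbf 1_{f^\delta}\Big\|_{\frac{k+1}k}\leq\delta^{-\varepsilon}(\delta\,\#F)^{\frac k{k+1}},
\]
where $f^\delta$ is the $\delta$-neighbourhood of the graph of $f$.
\end{teo}

\begin{prop}\label{prop:kakeya}
Let $\mathcal K$ be a compact subset of a Euclidean space, $D\subset\rr^n$ a compact convex set and $D'$ a compact subset of its interior. Let $\phi_f(z)$ be real-analytic in $(f,z)$ near $\mathcal K\times D$. There is $P\in(1,2]$ with the following property. Let $\eta>0$ be small and let $F\subset\mathcal K$ be finite, with
\[
\#\{f'\in F:\|\phi_f-\phi_{f'}\|_{C^1(D)}\leq b\}\lesssim b/\eta\qquad(f\in F,\ b\geq\eta).
\]
Then, for every $\varepsilon>0$,
\[
\int_{D'\times\rr}\Big(\sum_{f\in F}\mathbf 1_{\{|\tau-\phi_f(z)|\leq\eta\}}\Big)^P\,dz\,d\tau\lesssim_\varepsilon\eta^{1-\varepsilon}\,\#F.
\]
\end{prop}

\begin{proof}
We begin with a classical Noetherian argument, going back to Bautin. Let $\Psi(\lambda,z)$ be analytic near the product of a compact parameter set and a compact convex set. Let $j^m\Psi$ be the vector of its $z$-derivatives of order at most $m$. In the ring of analytic germs at a point, the ideals generated by the entries of $j^m\Psi$ stabilize. So, for some $m$, the derivatives of order $m+1$ are analytic combinations of lower ones near that point. By differentiation the same holds there for all larger $m$. Compactness gives $m\geq1$ with $|j^{m+1}\Psi|\lesssim|j^m\Psi|$ everywhere. Gr\"onwall's inequality along segments then gives, uniformly in $\lambda$,
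\begin{equation}\label{eq:jet}
\sup_z|j^{m+1}\Psi(\lambda,z)|\lesssim\inf_z|j^m\Psi(\lambda,z)|.
\end{equation}

Apply this to $\Psi=\phi_f-\phi_{f'}$. Let $c(\theta):=(\theta,\theta^{m+1},\dots,\theta^{(m+1)^{n-1}})$ for $\theta\in[0,1]$. Composition with $c$ is injective on polynomials of degree at most $m$. Let $D''$ be a compact neighbourhood of $D'$ in the interior of $D$. Taylor's formula and \eqref{eq:jet} show that, for a small fixed $\varepsilon_0>0$ and all $z\in D''$,
\begin{equation}\label{eq:curve}
\sup_\theta|\Psi(z+\varepsilon_0c(\theta))|\geq(C^{-1}\varepsilon_0^m-C\varepsilon_0^{m+1})\,|j^m\Psi(z)|\gtrsim\|\Psi\|_{C^1(D)}.
\end{equation}

Let $\mathcal F$ consist of all functions $\theta\mapsto\phi_f(z+\varepsilon_0c(\theta))$ with $(f,z)\in\mathcal K\times D''$. Applying \eqref{eq:jet} to their differences shows that $\mathcal F$ satisfies the hypothesis of Theorem \ref{teo:Z} for some $k$. Put $P:=(k+1)/k$.

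Fix $z\in D''$ and consider the members of $\mathcal F$ indexed by $f\in F$. By \eqref{eq:curve}, there is $A\geq1$ such that at most $Ab/\eta$ of them lie in any $C^k$-ball of radius $b\geq\eta$. Split them into $O(1)$ subfamilies that are $3\eta$-separated. Theorem \ref{teo:Z} applies to each subfamily with $\delta:=\eta/A$. Using $O(1)$ vertical translates to pass from $\delta$ to $\eta$, we get
\[
\int_{[0,1]\times\rr}\Big(\sum_{f\in F}\mathbf 1_{\{|\tau-\phi_f(z+\varepsilon_0c(\theta))|\leq\eta\}}\Big)^P\,d\theta\,d\tau\lesssim_\varepsilon\eta^{1-\varepsilon}\,\#F.
\]
Integrate over $z\in D''$. For $\varepsilon_0$ small, $D'\subset D''+\varepsilon_0c(\theta)$ for all $\theta$, and the result follows.
\end{proof}

\section{Stationarity of the Patterson-Sullivan probability}

The construction below is due to Connell-Muchnik \cite{CM}. Exponential moments were obtained for Kleinian groups by Li \cite{LNP}; see also Leclerc \cite{Lec}. We check that it works in our setting.

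\begin{prop}\label{prop:stat}
There is a fully supported probability $\mathsf p$ on $\Gamma$ such that $\sum\mathsf p(\gamma)\gamma_*\mu=\mu$ and $\sum\mathsf p(\gamma)\|\gamma\|^\varepsilon<\infty$ for some $\varepsilon>0$.
\end{prop}

\begin{proof}
For $n\geq0$ let $A_n:=\{\gamma:2^n/C_0\leq\|\gamma\|\leq C_02^n\}$. We take $C_0\geq2$ so large that $A_n$ contains an element adapted to each $(x,2^n)$. Put $k_\gamma(x):=(\|\gamma\|\|\gamma^{-1}x\|)^{-h}$. For $\gamma\in A_n$ and $j\geq0$, Lemma \ref{lem:shadow} and Corollary \ref{cor:reg} give
\begin{equation}\label{eq:k1}
k_\gamma(x)\asymp(1+2^n\dd(x,x_\gamma))^{-2h},\qquad\#\{\gamma\in A_n:2^n\dd(x,x_\gamma)\leq2^j\}\lesssim2^{jh}.
\end{equation}
Moreover, if $2^n\dd(x,y)\leq1$, then
\begin{equation}\label{eq:k2}
|\log k_\gamma(x)-\log k_\gamma(y)|\lesssim(2^n\dd(x,y))^\kappa.
\end{equation}
To see this, let $\alpha$ be adapted to $(x,2^n)$, hence also to $(y,2^n)$. Let $x',y'$ be the unit vectors along $\alpha^{-1}x,\alpha^{-1}y$, and put $g:=\gamma^{-1}\alpha$. By \eqref{eq:conf} and Corollary \ref{cor:reg}, $\dpp(x',y')\lesssim(2^n\dd(x,y))^\kappa$. By Lemma \ref{lem:shadow}(3), each of $g$ and $\alpha$ stretches both $x'$ and $y'$ by a factor comparable to its norm. Now \eqref{eq:k2} follows from $\|\gamma^{-1}x\|=\|gx'\|/\|\alpha x'\|$ and the same formula for $y$.

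For a small $b>0$ define $\psi_0:=1$ and
\[
\vartheta_n(x):=\sum_{\gamma\in A_n}k_\gamma(x)\frac{\psi_n(x_\gamma)}{\psi_n(x)},\qquad\psi_{n+1}:=(1-b\vartheta_n)\psi_n.
\]
Let $\chi(t):=\min(1,t^\kappa)$. We show by induction that $\psi_n>0$ and
\[
|\log\psi_n(x)-\log\psi_n(y)|\leq\varepsilon_1\sum_{j<n}\chi(2^j\dd(x,y)).
\]
The sum is $\lesssim\log(1+(2^n\dd(x,y))^\kappa)$. We fix $\varepsilon_1$ so small that this bound implies $\psi_n(y)/\psi_n(x)\lesssim(1+2^n\dd(x,y))^{h/2}$. Given the bound for $n$, \eqref{eq:k1} and \eqref{eq:k2} yield
\[
\vartheta_n\asymp1,\qquad|\vartheta_n(x)-\vartheta_n(y)|\lesssim\chi(2^n\dd(x,y)),
\]
with constants independent of $n$ and $b$. For $b$ small this gives the bound for $n+1$. It also gives $\psi_n\leq e^{-cn}$ for some $c>0$. Therefore
\[
1=\sum_{n\geq0}(\psi_n-\psi_{n+1})(x)=\sum_{n\geq0}\sum_{\gamma\in A_n}b\,\psi_n(x_\gamma)\|\gamma\|^{-h}\,\frac{d\gamma_*\mu}{d\mu}(x).
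\]
Let $\mathsf p(\gamma)$ be the total coefficient of $\gamma$. Integrating against $\mu$ shows that the coefficients add up to one, and that those of level $n$ add up to at most $e^{-cn}$.
\end{proof}

\end{document}
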